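# Pixton's formula for vector bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a family of genus $g$ curves with a rank $m$ vector bundle of degree $0$, the locus where the bundle is trivial has expected codimension $m^2g$. For $m=1$, its class is the universal double ramification cycle, computed by Bae, Holmes, Pandharipande, Schmitt, and Schwarz. We compute the class in every rank for irreducible nodal curves, in operational Chow. The answer is a product of $m$ copies of Pixton's formula, evaluated on formal Chern roots, and the $g$th power of a discriminant. For nonsingular curves it becomes $\pm\prod_{i=1}^m\theta_i^g/g!$, where $\theta_i$ is a theta class of codimension $2i-1$ built from the $i$th Chern class. The proof combines a motivic splitting principle with a Ruijsenaars-type Lax operator whose spectrum is unchanged by Hecke modifications. It also gives tautological relations on the universal stack of bundles.

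## 0. Introduction

### 0.1 Double ramification cycles

Let $L$ be a line bundle of degree $0$ on a family of genus $g$ curves $\pi:C\to B$. The double ramification cycle is a codimension $g$ class on $B$ which records the fibers on which $L$ is trivial. If the fibers are nonsingular, the class is
$$\frac{\theta^g}{g!},\qquad \theta=-\tfrac12\,\pi_*\big(c_1(L)^2\big),$$
see [DM, H, GZ]. For nodal fibers, it is given by Pixton's graph sum. This was proven on $\overline{\mathcal M}_{g,n}$ in [JPPZ] and on the Picard stack in [BHPSS].

We study the same question for vector bundles. Two obstacles appear. There is no group law to exploit. Moreover, passing to a flag bundle over $B$ does not split a bundle on $C$, so the usual splitting principle gives no reduction to line bundles.

### 0.2 Higher rank double ramification cycles

Fix $g\ge1$ and $m\ge1$. Let $\mathfrak{Bun}$ be the smooth algebraic stack of triples $(C,p,E)$, where $(C,p)$ is a $1$-pointed prestable curve of genus $g$ and $E$ is a vector bundle of rank $m$. We use the letters $\pi$, $p$, $E$ for the universal objects too, and set
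$$E_p=p^*E,\qquad \psi=c_1(p^*\omega_\pi).$$
We will need three open substacks:

- $\mathfrak{Bun}^{\rm irr}$, where $C$ is irreducible;
- $\mathfrak{Bun}^{\rm sm}$, where $C$ is nonsingular;
- $\mathfrak{Bun}^\circ$, where $E$ has degree $0$ on every component and $H^0(C,E(-p))=0$.

The last contains every bundle whose pullback to each component of the normalization is semistable of degree $0$.

**Proposition 1.** *The bundles pulled back from the base form a smooth closed substack $\mathfrak Z\subset\mathfrak{Bun}^\circ$ of codimension $m^2g$. Its class is*
$$\mathsf{DR}_{g,m}:=[\mathfrak Z]=c_{m^2g}\big(E_p^\vee\otimes R^1\pi_*E(-p)\big)\ \in\ \mathsf{CH}^{m^2g}_{\sf op}(\mathfrak{Bun}^\circ).$$
*For $m=1$, this is the restriction of the universal double ramification cycle of [BHPSS].*

Further markings with weights $a_i$ are handled by replacing $E$ with $E(-\sum a_ip_i)$.

### 0.3 Pixton's formula

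#### 0.3.1 Rank one

For a class $\gamma$ of any codimension on the universal curve, define
$$\overline\gamma=\gamma-p^*\gamma-(\pi_*\gamma)\,([p]+\psi).$$
Pullbacks along $\pi$ are omitted throughout. We have $p^*\overline\gamma=0$ and $\pi_*\overline\gamma=0$. A class with these two properties will be called *normalized*. Let
$$\theta(\gamma)=-\tfrac12\pi_*(\overline\gamma^{\,2})=-\tfrac12\pi_*(\gamma^2)+(\pi_*\gamma)(p^*\gamma)+\tfrac12(\pi_*\gamma)^2\psi .$$

Over irreducible curves, the only graphs in Pixton's sum have one vertex and $e\ge 0$ loops. Write $j_e$ for the gluing map. The polynomial $r^{-1}\sum_{w=0}^{r-1}(w(r-w))^k$ has constant term $(-1)^kB_{2k}$, so the graph sum is
$$\mathsf B=\sum_{e\ge0}\frac1{2^e\,e!}\,j_{e*}\prod_{i=1}^e b(\psi_{h_i}+\psi_{h_i'}),\qquad b(t)=-\sum_{k\ge1}\frac{B_{2k}}{2^kk!}\,t^{k-1}.$$
Let $\mathsf B^c$ be its codimension $c$ part, and define
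$$\mathsf P^g(\gamma)=\sum_{j=0}^g\frac{\theta(\gamma)^j}{j!}\,\mathsf B^{g-j}.$$
Restricted to irreducible curves, [BHPSS, Theorem 7] states
$$\mathsf{DR}_{g,1}=\mathsf P^g(c_1(L)).\tag{1}$$

#### 0.3.2 Formal Chern roots

Let $x_1,\dots,x_m$ be indeterminates of degree $1$, and let
$$\Lambda=\mathbb Q[x_1,\dots,x_m]\big[(x_a-x_b)^{-1}:a\ne b\big].$$
We tensor all Chow rings with $\Lambda$ and complete with respect to codimension. For a bundle $F$ of rank $m$, write $\chi_F(z)=\sum_i(-1)^ic_i(F)z^{m-i}$.

By Hensel's lemma, there is a unique factorization on the universal curve
$$\prod_{a=1}^m(z-x_a)+\chi_E(z)-\chi_{E_p}(z)=\prod_{a=1}^m(z-\xi_a)\tag{2}$$
with $\xi_a\equiv x_a$ modulo classes of positive codimension. Each $\xi_a$ has total degree $1$, and $p^*\xi_a=x_a$ by uniqueness. Set
$$d_a=\pi_*\xi_a,\qquad y_a=x_a+d_a\psi .$$
The class $d_a$ plays the role of the degree of the $a$th root. It is not a number.

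#### 0.3.3 Calculation of the cycle

Define
$$\mathsf P_{g,m}(x)=\prod_{a\ne b}(y_a-y_b)^g\ \prod_{a=1}^m\mathsf P^g(\xi_a).$$
The individual factors have poles along $x_a=x_b$.

**Proposition 2.** *On $\mathfrak{Bun}^{\rm irr}$, the poles cancel: $\mathsf P_{g,m}(x)$ is a symmetric polynomial in $x_1,\dots,x_m$ with tautological coefficients.*

We may therefore substitute the Chern roots of $E_p$ for the $x_a$. Denote the result by
$$\mathsf P_{g,m}\in\mathsf{CH}^{m^2g}_{\sf op}(\mathfrak{Bun}^{\rm irr}).$$
Our main result extends (1) to all ranks.

**Theorem 3.** *For all $g\ge1$ and $m\ge1$,*
$$\mathsf{DR}_{g,m}=\mathsf P_{g,m}\ \in\ \mathsf{CH}^{m^2g}_{\sf op}(\mathfrak{Bun}^\circ\cap\mathfrak{Bun}^{\rm irr}).$$

### 0.4 Nonsingular curves

Over nonsingular curves, the roots can be eliminated. Let
$$\theta_i=\theta(c_i(E))\in\mathsf{CH}^{2i-1}_{\sf op}(\mathfrak{Bun}).$$

**Theorem 4.** *On $\mathfrak{Bun}^{\rm sm}$,*
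$$\mathsf P_{g,m}=(-1)^{g\binom m2}\,\frac{\theta_1^g}{g!}\,\frac{\theta_2^g}{g!}\cdots\frac{\theta_m^g}{g!}.$$
*In particular, the right side is the class of the trivial bundle locus in the stack of semistable bundles of degree $0$ over $\mathcal M_{g,1}$.*

### 0.5 Vanishing

In Section 3, we construct explicit classes
$$\mathsf H_k\in\mathsf{CH}^{mk}_{\sf op}(\mathfrak{Bun}),\qquad k\ge0 .$$
They are polynomials in $\psi$, the Chern classes of $E_p$, and the Chern characters of $R\pi_*E(-p)$. We call a bundle on an irreducible curve *semistable* if its pullback to the normalization is semistable.

**Theorem 5.** *On $\mathfrak{Bun}^{\rm irr}$, the following hold.*

1. *$\mathsf H_{mg}=\mathsf P_{g,m}$, and $\mathsf H_k=0$ for all $k>mg$. No condition on degree or stability is required.*
2. *$\mathsf P_{g,m}$ vanishes on every family of semistable bundles whose degree is not divisible by $m$.*

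### 0.6 Invariance properties

The class $\mathsf P_{g,m}$ is unchanged by three operations on $E$.

**Invariance I: Dualizing.** Replace $E$ by $E^\vee$.

**Invariance II: Twisting by pullback.** Replace $E$ by $E\otimes\pi^*M$ for a line bundle $M$ on the base.

**Invariance III: Hecke modification.** Replace $E$ by $\ker(E\to p_*F)$ for a quotient bundle $F$ of $E_p$.

### 0.7 Scope and earlier work

The product formula is proven only over irreducible curves. For reducible curves, we obtain only the identity $\mathsf{DR}_{g,m}=\mathsf H_{mg}$ on $\mathfrak{Bun}^\circ$. We do not compute the closure of $\mathfrak Z$ in all of $\mathfrak{Bun}$. The treatment of arbitrary multidegrees in [BHPSS] thus has no higher rank counterpart here. We also make no claim about completeness of tautological relations.

In rank one, the degeneracy locus description in Proposition 1 is well known, see [CH]. The fiber integrals and restrictions of Chern classes used here are family versions of the classes of Atiyah and Bott [AB]. Formal roots with non-numerical degrees appear in the work of Kirwan [K] and Zagier [Z] on Mumford's relations in the cohomology of moduli of bundles on a fixed curve. The operator of Section 3, with its rank one commutation relation, is a form of the Lax matrix of the rational Ruijsenaars–Schneider system [RS]. The splitting principle of Section 4 rests on the decomposition theorem of [AHP].

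Chow rings of universal stacks of rank $2$ bundles are studied in genus $2$ and over the hyperelliptic locus in [S, GS]. A different extension of the double ramification problem, which keeps the rank equal to one, is treated in [T].

## 1. Conventions and plan

We work over a field of characteristic $0$, with $\mathbb Q$-coefficients. Operational Chow groups are those of [BHPSS, Section 2].

By a *good family* we mean an object $(\pi:C\to B,p,E)$ of $\mathfrak{Bun}^{\rm irr}$ for which $B$ is quasi-projective and $B\to\overline{\mathcal M}_{g,1}$ is smooth. Both $B$ and $C$ are then nonsingular.

Identities on $\mathfrak{Bun}^{\rm irr}$ can be tested on good families. Indeed, an operational class is determined by its restrictions to open substacks of finite type. On such a substack, choose $N\gg0$ and frame $\pi_*\mathcal O(Np)$ and $\pi_*E(Np)$. This presents the substack as $[U/G]$, with $U$ nonsingular and quasi-projective and $G$ a product of general linear groups. By [EG], its operational Chow groups in any bounded range of codimensions agree with the Chow groups of a mixed quotient $B=(U\times V)/G$. The family over $B$ is good. The same argument applies to $\mathfrak{Bun}^{\rm sm}$.

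Proposition 1 is proven in Section 2. Section 3 rewrites the Euler class in a form invariant under formal Hecke modifications. Section 4 shows that rank one identities remain valid for formal roots. These are combined in Section 5 to prove Proposition 2, Theorem 3, and Theorem 5(1). The invariances are proven in Section 6, and Theorems 4 and 5(2) in Section 7.

## 2. The higher rank double ramification cycle

### 2.1 Proof of Proposition 1

On $\mathfrak{Bun}^\circ$, the sheaf $W=R^1\pi_*E(-p)$ is locally free of rank $mg$ and commutes with base change. After every base change, we have an exact sequence
$$0\to\pi_*E\to E_p\xrightarrow{\ \partial\ }W .$$

If $E$ is pulled back from the base, then $\partial=0$. Conversely, suppose $\partial=0$. Then $\pi_*E=E_p$, and the evaluation map $\pi^*E_p\to E$ is an isomorphism along $p$. On each fiber, its determinant is a section of a line bundle of multidegree $0$ which is nonzero at $p$. Since the fiber is connected, the determinant vanishes nowhere. Hence $E\cong\pi^*E_p$.

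The zero scheme of $\partial$ is therefore $\mathfrak Z\cong\mathfrak M_{g,1}\times B\mathrm{GL}_m$. It is smooth of codimension
$$m^2(g-1)+m^2=m^2g,$$
which is the rank of $E_p^\vee\otimes W$. So $\partial$ is a regular section, and $[\mathfrak Z]$ is the top Chern class.

For $m=1$, the cycle of [BHPSS, Section 3.2] is the class of the closure of $\mathfrak Z$. Its restriction to $\mathfrak{Bun}^\circ$ is $[\mathfrak Z]$. $\square$

### 2.2 Identities in rank one

Fix a good family, and let $\mathrm{td}_\pi$ be its relative Todd class. For a variable $\zeta$ of degree $1$ on $C$, define $p_k(\zeta)$, of degree $k$, by
$$\sum_{k\ge0}\frac{p_k(\zeta)}{k!}=-\pi_*\big(e^{\zeta-[p]}\,\mathrm{td}_\pi\big).\tag{3}$$
Regard the $p_k(\zeta)$ as power sums, and let $w_j(\zeta)$ be the elementary symmetric functions given by Newton's formulas. Let $\lambda_j$ be the Chern classes of the Hodge bundle $\mathbb E$.

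We call a line bundle *rigidified* if it has degree $0$ on fibers and is trivial along $p$.

**Lemma 6.** *Let $\zeta=c_1(L)$, where $L$ is a rigidified line bundle on a smooth base change of $C$. Then*
$$p_0(\zeta)=g,\qquad w_j(\zeta)=0\quad(j>g),\tag{4}$$
$$w_g(\zeta)=\mathsf P^g(\zeta),\tag{5}$$
$$w_g(\zeta)\,w_j(\zeta)=(-1)^j\lambda_j\,w_g(\zeta).\tag{6}$$

*Proof.* By Grothendieck–Riemann–Roch, $w_j(\zeta)=c_j(W)$ for the rank $g$ bundle $W=R^1\pi_*L(-p)$. This gives (4). Proposition 1 and (1) give (5).

The class $c_g(W)$ is pushed forward from the zero scheme of $\partial$. There $L$ is trivial, so $W\cong R^1\pi_*\mathcal O(-p)\cong\mathbb E^\vee$. This gives (6). $\square$

## 3. The classes $\mathsf H_k$

### 3.1 Definition

Let $R$ be a commutative $\mathbb Q$-algebra. Fix an element $\psi\in R$, a monic polynomial $\chi\in R[z]$ of degree $m$, and a sequence $\mathbf p=(p_0,p_1,\dots)$ in $R$.

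For $f\in R((z^{-1}))$, let $[f]_-$ be the part involving negative powers of $z$, and let $\operatorname{Res}f$ be the coefficient of $z^{-1}$. Define
$$\ell=\sum_{j\ge0}\frac{\psi^j}{(j+1)!}\,\partial_z^j\Big(\sum_{k\ge0}p_kz^{-k-1}\Big),\qquad s=\chi\,e^{\psi\ell},\qquad u=\Big[\chi\sum_{j\ge1}\frac{\psi^{j-1}\ell^j}{j!}\Big]_- .$$
Then $\psi u=[s]_-$. Let $T$ be the operator on $z^{-1}R[[z^{-1}]]$ given by
$$T\phi=\big[s(z)\,\phi(z+\psi)\big]_- .$$
Finally, define $t_k$ and $H_k(\chi,\mathbf p)$ by
$$t_k=\operatorname{Res}\,T^{k-1}u,\qquad \sum_{k\ge0}H_k(\chi,\mathbf p)\,v^k=\exp\Big(\sum_{k\ge1}(-1)^{k-1}\frac{t_k}{k}v^k\Big).$$
Each $H_k$ is a universal polynomial in $\psi$, the coefficients of $\chi$, and finitely many $p_j$. It is homogeneous of degree $mk$ when $\psi$ and the roots of $\chi$ have degree $1$ and $p_j$ has degree $j$.

On $\mathfrak{Bun}$, we set
$$\mathsf H_k=H_k(\chi_{E_p},\mathbf p),\qquad p_j=j!\,\mathrm{ch}_j\big(-R\pi_*E(-p)\big).$$

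### 3.2 Comparison to the Euler class

**Lemma 7.** *Suppose $p_k=\sum_{i=1}^N\rho_i^k$ for all $k\ge0$, where the $\rho_i$ are the formal roots of a monic polynomial $Q$ of degree $N$. Then*
$$H_N(\chi,\mathbf p)=\prod_{i=1}^N\chi(\rho_i),\qquad H_k(\chi,\mathbf p)=0\quad(k>N).$$

*Proof.* These are polynomial identities in $\psi$ and the coefficients of $\chi$ and $Q$. We may therefore assume that $R$ is a field and $\psi\ne0$. Since $\sum p_kz^{-k-1}=Q'/Q$, Taylor's formula gives
$$s(z)=\chi(z)\,\frac{Q(z+\psi)}{Q(z)}.$$

Let $V=\{P/Q:\deg P<N\}$. Then $u=\psi^{-1}[s]_-$ lies in $V$, and
$$T(P/Q)=\big[\chi(z)P(z+\psi)/Q(z)\big]_- .$$
So $T$ preserves $V$. On numerators, $T$ is the unipotent shift $P(z)\mapsto P(z+\psi)$ followed by multiplication by $\chi$ modulo $Q$. Hence
$$\det(T|_V)=\prod_i\chi(\rho_i).$$

The operator $Z\phi=[z\phi]_-=z\phi-\operatorname{Res}\phi$ also preserves $V$. We compute
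$$TZ\phi=\big[s(z)\big((z+\psi)\phi(z+\psi)-\operatorname{Res}\phi\big)\big]_-=ZT\phi+\psi\,T\phi-\psi\,(\operatorname{Res}\phi)\,u .$$
Compose with $T^{k-1}$ and take traces on $V$. The two terms containing $Z$ cancel, and we find
$$\operatorname{tr}(T^k|_V)=\operatorname{Res}\,T^{k-1}u=t_k .$$
By Newton's formulas, $H_k$ is the trace of $T$ on $\bigwedge^kV$. Both claims follow. $\square$

On $\mathfrak{Bun}^\circ$, the class $-R\pi_*E(-p)$ is a vector bundle of rank $mg$. Lemma 7 and Proposition 1 yield
$$\mathsf{DR}_{g,m}=\mathsf H_{mg}\quad\text{on }\mathfrak{Bun}^\circ.\tag{7}$$

### 3.3 Formal Hecke modifications

Let $x_a,d_a\in R$ for $1\le a\le m$, and put $y_a=x_a+d_a\psi$. Write $\chi_x=\prod(z-x_a)$ and $\chi_y=\prod(z-y_a)$. The expression
$$\frac{e^{y_a}-e^{x_a}}{1-e^{-\psi}}$$
is a power series in $x_a$ and $\psi$ whose coefficients are polynomials in $d_a$. We grade it by giving $x_a$ and $\psi$ degree $1$ and $d_a$ degree $0$.

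**Lemma 8.** *Suppose that, degree by degree,*
$$\sum_k\frac{\widetilde p_k}{k!}=\sum_k\frac{p_k}{k!}-\sum_{a=1}^m\frac{e^{y_a}-e^{x_a}}{1-e^{-\psi}}.\tag{8}$$
*Then $H_k(\chi_x,\widetilde{\mathbf p})=H_k(\chi_y,\mathbf p)$ for all $k$.*

*Proof.* The claim is a polynomial identity in $\psi$, $x_a$, $d_a$, and $p_j$. So we may take the $d_a$ to be nonnegative integers and the other variables to be indeterminates. Then (8) reads
$$\widetilde p_k=p_k-\sum_a\sum_{j=1}^{d_a}(x_a+j\psi)^k .$$
The resulting product telescopes:
$$e^{\psi\widetilde\ell}=e^{\psi\ell}\prod_a\prod_{j=1}^{d_a}\frac{z-x_a-j\psi}{z-x_a-(j-1)\psi}=e^{\psi\ell}\,\frac{\chi_y}{\chi_x}.$$
The two sets of data thus have the same series $s$, and hence the same operator $T$. Since $\psi$ is not a zero divisor, they also have the same $u$. $\square$

## 4. A splitting principle

### 4.1 Statement

Fix a good family. A *standard polynomial* in the variables $\zeta_1,\dots,\zeta_n$ is a finite sum of expressions
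$$\beta\cdot\prod_j\pi_*\big(\tau_j\,M_j(\zeta_1,\dots,\zeta_n)\big),$$
where $\beta\in\mathsf{CH}^*(B)$, $\tau_j\in\mathsf{CH}^*(C)$, and the $M_j$ are monomials. Since $p^*\gamma=\pi_*([p]\gamma)$, all the terms of (4)–(6) are standard polynomials.

**Proposition 9.** *Let $F$ be a standard polynomial. Suppose*
$$F(c_1(L_1),\dots,c_1(L_n))=0$$
*for all rigidified line bundles $L_i$ on all smooth base changes of $C$. Then $F(\zeta_1,\dots,\zeta_n)=0$ for all normalized $\zeta_i\in\mathsf{CH}^*(C)\otimes\Lambda$.*

The classes $\zeta_i$ in the conclusion need not be divisors.

### 4.2 The motive of the Jacobian

We use the categories $\mathsf{DA}(S)$ of motives with rational coefficients, with their standard properties [CD]:

- proper base change and descent for abstract blow-ups hold;
- $\operatorname{Hom}(\mathbb Q_X,\mathbb Q_X(j)[2j])=\mathsf{CH}^j(X)$ for nonsingular $X$;
- pushforward along a projective map of nonsingular varieties is induced by a Gysin morphism.

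We also need the following results of [AHP]. Let $G\to S$ be a semiabelian scheme, and let $M_1(G)$ be the motive defined by the sheaf $G\otimes\mathbb Q$. There is a natural decomposition
$$M_S(G)=\bigoplus_{n}\operatorname{Sym}^nM_1(G),\tag{9}$$
compatible with base change. Multiplication by $N$ acts on the $n$th summand by $N^n$. Furthermore, isomorphisms in $\mathsf{DA}(S)$ are detected at geometric points.

The classes $1$ and $[p]+\psi$ define a map
$$\mathbb Q_B(1)[2]\oplus\mathbb Q_B\longrightarrow\pi_*\mathbb Q_C(1)[2]$$
with left inverse $(p^*,\pi_*)$. Let $h(C)$ be its cokernel. The formation of $h(C)$ commutes with base change. We identify $h(C)$ with the direct summand $\ker(p^*,\pi_*)$. Normalized classes in $\mathsf{CH}^j(C)$ are then the same as morphisms
$$\mathbb Q_B(1-j)[2-2j]\to h(C).$$

Let $J\to B$ be the generalized Jacobian, a semiabelian scheme. The first Chern class of the universal rigidified line bundle is a morphism
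$$c:M_B(J)\to h(C).$$

**Lemma 10.** *The morphism $c$ has a right inverse.*

*Proof.* We have $c\circ[N]=Nc$. By (9), $c$ factors through the projection to $M_1(J)$. It suffices to show that the induced map
$$\alpha:M_1(J)\to h(C)$$
is an isomorphism. This can be checked over an algebraically closed field.

Suppose first that $C$ is nonsingular. The Abel–Jacobi map identifies the middle summand $M_1(C)$ of $M(C)$ with $M_1(J)$, see [V, Section 3.4]. The universal line bundle pulls back to $C\times C$ as the diagonal, corrected by the two fibers through $p$. So the composite $M_1(C)\to M_1(J)\to h(C)$ is the Poincaré duality isomorphism, and $\alpha$ is an isomorphism.

Now let $C$ have $t$ nodes and normalization $\widetilde C$. The exact sequence $1\to\mathbb G_m^t\to J\to\widetilde J\to1$ and descent along $\widetilde C\to C$ give the two distinguished triangles in the diagram
$$\begin{array}{ccccc}
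M_1(\mathbb G_m)^{t}&\to&M_1(J)&\to&M_1(\widetilde J)\\
\downarrow{\scriptstyle\alpha'}&&\downarrow{\scriptstyle\alpha}&&\downarrow{\scriptstyle\widetilde\alpha}\\
\mathbb Q(1)[1]^{t}&\to&h(C)&\to&h(\widetilde C).
\end{array}$$
The right square commutes by naturality of $c_1$. Choose $\alpha'$ to complete it to a morphism of triangles.

The group $\operatorname{Hom}(\mathbb Q(1)[1],h(\widetilde C)[-1])$ is the quotient of $H^0(\widetilde C,\mathbb Q)$ by the constants, so it vanishes. Hence $\alpha'$ is determined by the commutativity of the left square.

Over $\mathbb G_m^t$, the universal line bundle is obtained from the trivial bundle on $\widetilde C$ by gluing with the coordinate units $u_1,\dots,u_t$. Up to sign, its Chern class is the Mayer–Vietoris boundary of
$$(u_1,\dots,u_t)\in H^1(\mathbb G_m^t,\mathbb Q(1))^t .$$
Thus $\alpha'$ is, up to sign, the sum of $t$ copies of the standard isomorphism $M_1(\mathbb G_m)\cong\mathbb Q(1)[1]$. Since $\alpha'$ and $\widetilde\alpha$ are isomorphisms, so is $\alpha$. $\square$

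### 4.3 Proof of Proposition 9

Substitute tensor products $L_i=\bigotimes_jL_{ij}^{\otimes n_{ij}}$ in the hypothesis, and compare coefficients in the integers $n_{ij}$. We see that the full polarization of each multihomogeneous part of $F$ satisfies the hypothesis.

We may therefore assume that $F$ is multilinear. After separating by codimension, we may also assume that $F$ sends divisors to classes of a single codimension $q$. By multilinearity, it suffices to treat homogeneous normalized classes $\zeta_i\in\mathsf{CH}^*(C)$.

Cup product, multiplication by $\tau_j$ and $\beta$, and pushforward along $\pi$ are induced by morphisms in $\mathsf{DA}(B)$. So $F$ is induced, on $B$ and on every smooth $B$-scheme, by a single morphism
$$\Phi:h(C)^{\otimes n}\to\mathbb Q_B(q)[2q].$$
The composite $\Phi\circ c^{\otimes n}$ lies in
$$\operatorname{Hom}\big(M_B(J^n),\mathbb Q_B(q)[2q]\big)=\mathsf{CH}^q(J^n),$$
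where $J^n$ is the fiber product over $B$. It is the value of $F$ on the $n$ universal line bundles, which is zero by hypothesis.

By Lemma 10, $c^{\otimes n}$ has a right inverse. Hence $\Phi=0$. Composing $\Phi$ with $\zeta_1\otimes\cdots\otimes\zeta_n$ proves the claim. $\square$

## 5. Proof of Theorem 3

We prove Proposition 2 and Theorem 5(1) at the same time. Fix a good family, and let $R=\mathsf{CH}^*(B)\otimes\Lambda$.

### 5.1 A polynomial lift of $\mathsf H_k$

Define $\widetilde{\mathbf p}$ by
$$\sum_k\frac{\widetilde p_k}{k!}=-\pi_*\Big(\sum_{a=1}^m e^{\xi_a-[p]}\,\mathrm{td}_\pi\Big),$$
using the total grading. By (2), the elementary symmetric functions of the $\xi_a$ are
$$e_i(\xi)=e_i(x)+c_i(E)-c_i(E_p).$$
Hence each $\widetilde p_k$ is a symmetric polynomial in the $x_a$ with tautological coefficients. The same is true of
$$\mathsf H_k(x):=H_k(\chi_x,\widetilde{\mathbf p}).$$

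The substitution $e_i(x)\mapsto c_i(E_p)$ sends $e_i(\xi)$ to $c_i(E)$. By Grothendieck–Riemann–Roch, it sends $\mathsf H_k(x)$ to $\mathsf H_k$.

### 5.2 Removing the degrees of the roots

By the definition of normalization,
$$\xi_a=\overline\xi_a+y_a+d_a[p].\tag{10}$$
Since $[p]^2=-\psi[p]$, we have
$$e^{d_a[p]}=1+\frac{1-e^{-d_a\psi}}{\psi}\,[p].$$
Along $p$, the classes $e^{\overline\xi_a}$, $e^{-[p]}$, and $\mathrm{td}_\pi$ restrict to $1$, $e^\psi$, and $\psi/(e^\psi-1)$. Therefore
$$-\pi_*\big(e^{\xi_a-[p]}\mathrm{td}_\pi\big)=-e^{y_a}\,\pi_*\big(e^{\overline\xi_a-[p]}\mathrm{td}_\pi\big)-\frac{e^{y_a}-e^{x_a}}{1-e^{-\psi}} .$$

In the notation of (3), define $\mathbf p$ by
$$\sum_k\frac{p_k}{k!}=\sum_{a=1}^m e^{y_a}\sum_k\frac{p_k(\overline\xi_a)}{k!}.$$
Then (8) holds, and Lemma 8 gives
$$\mathsf H_k(x)=H_k(\chi_y,\mathbf p).\tag{11}$$

### 5.3 Applying the rank one identities

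Each $\overline\xi_a$ is normalized. By Lemma 6 and Proposition 9, the identities (4)–(6) hold for $\zeta=\overline\xi_a$.

By (4), the classes $p_k(\overline\xi_b)$ are the power sums of $g$ formal roots $\rho_{b,1},\dots,\rho_{b,g}$ with elementary symmetric functions $w_j(\overline\xi_b)$. So $\mathbf p$ is the sequence of power sums of the $mg$ roots $y_b+\rho_{b,i}$. Lemma 7 and (11) give $\mathsf H_k(x)=0$ for $k>mg$, and
$$\mathsf H_{mg}(x)=\prod_{a,b}\prod_{i=1}^g(y_b+\rho_{b,i}-y_a)=\prod_{a,b}\ \sum_{j=0}^gw_j(\overline\xi_b)\,(y_b-y_a)^{g-j}.$$

By (5), the factor with $a=b$ is $w_g(\overline\xi_b)=\mathsf P^g(\xi_b)$. In the presence of these factors, (6) lets us replace the factor indexed by $a\ne b$ with $\lambda(y_b-y_a)$, where
$$\lambda(t)=\sum_{j=0}^g(-1)^j\lambda_jt^{g-j}.$$
Mumford's relation [M] states $\lambda(t)\lambda(-t)=(-1)^gt^{2g}$. Pairing $(a,b)$ with $(b,a)$, we obtain
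$$\mathsf H_{mg}(x)=\prod_{a\ne b}(y_a-y_b)^g\ \prod_a\mathsf P^g(\xi_a)=\mathsf P_{g,m}(x).$$

### 5.4 Conclusion

The left side is a symmetric polynomial in the $x_a$, which proves Proposition 2.

The map $\mathsf{CH}^*(B)[x_1,\dots,x_m]\to R$ is injective because the $x_a$ are indeterminates. Our identities thus hold between polynomials, and we may substitute the Chern roots of $E_p$. We obtain $\mathsf H_{mg}=\mathsf P_{g,m}$ and $\mathsf H_k=0$ for $k>mg$. This is Theorem 5(1). Theorem 3 follows by (7). $\square$

## 6. Invariance properties

**Invariance I.** After the substitution $x_a\mapsto-x_a$, the roots (2) of $E^\vee$ are the classes $-\xi_a$. The $y_a$ and $\overline\xi_a$ change sign. Both $\prod_{a\ne b}(y_a-y_b)$ and $\theta(\xi_a)$ are unchanged.

**Invariance II.** After the substitution $x_a\mapsto x_a+c_1(M)$, the roots of $E\otimes\pi^*M$ are the classes $\xi_a+c_1(M)$. Neither $\overline\xi_a$ nor $y_a-y_b$ changes.

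**Invariance III.** Let $E'=\ker(E\to p_*F)$ and $K=p^*\omega_\pi$. In the K-theory of the base,
$$E'_p=E_p-F+F\otimes K,\qquad -R\pi_*E'(-p)=-R\pi_*E(-p)+F\otimes K .$$
Pass to flag bundles of $F$ and $\ker(E_p\to F)$, and let the $x_a$ be the resulting Chern roots of $E_p$. Apply Lemma 8 with $d_a=1$ for the roots of $F$ and $d_a=0$ for the others. We obtain $\mathsf H_k(E')=\mathsf H_k(E)$ for every $k$. Now use Theorem 5(1). $\square$

## 7. Applications

### 7.1 Proof of Theorem 4

Fix a good family with nonsingular fibers. Then $\mathsf B=1$. Define
$$D(\zeta_1,\dots,\zeta_m)=\prod_{a=1}^m\frac{\theta(\zeta_a)^g}{g!}.$$

**Lemma 11.** *Let $\zeta=(\zeta_1,\dots,\zeta_m)$ be a tuple of normalized classes in $\mathsf{CH}^*(C)\otimes\Lambda$.*

1. *Every standard polynomial which is homogeneous of degree greater than $2gm$ in its variables vanishes on $\zeta$.*
2. *$D(A\zeta)=\det(A)^{2g}D(\zeta)$ for every $m\times m$ matrix $A$ over $R$.*

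*Proof.* By Proposition 9, we may take the $\zeta_a$ to be the Chern classes of the universal line bundles over $J^m$. For (2), we treat the entries of $A$ as indeterminates and apply the proposition to each coefficient.

For (1), each multihomogeneous part has degree $k>2g$ in some variable. Multiplication by $N$ on the corresponding factor of $J^m$ acts on its value by $N^k$. On the Chow groups of an abelian scheme of relative dimension $g$, the only eigenvalues are $1,N,\dots,N^{2g}$ by [DM]. So the value is zero.

For (2), the class $D(\zeta)$ is the class of the zero section of $J^m$ by (1) of Section 0.3.1. It is therefore invariant under $\mathrm{SL}_m(\mathbb Z)$. Now $D(A\zeta)$ is a homogeneous polynomial of degree $2gm$ in the entries of $A$. By Zariski density it is constant on $\mathrm{SL}_m$, so it equals $\det(A)^{2g}D(\zeta)$. $\square$

Normalization kills classes pulled back from $B$ and all multiples of $[p]$. By (2) and (10),
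$$\overline{c_i(E)}=\overline{e_i(\xi)}=\overline{e_i(y+\overline\xi)}=\sum_a\frac{\partial e_i}{\partial y_a}(y)\,\overline\xi_a+\sum_{|S|\ge2}\beta_{i,S}\ \overline{\prod_{a\in S}\overline\xi_a}$$
for some $\beta_{i,S}\in R$.

Substitute these expressions into $D$. The terms involving some $\beta_{i,S}$ are $R$-linear combinations of standard polynomials of degree greater than $2gm$ in the $\overline\xi_a$. They vanish by Lemma 11(1).

The matrix $(\partial e_i/\partial y_a)$ has determinant $\pm\prod_{a<b}(y_a-y_b)$. By Lemma 11(2),
$$\prod_{i=1}^m\frac{\theta_i^g}{g!}=\prod_{a<b}(y_a-y_b)^{2g}\,D(\overline\xi)=(-1)^{g\binom m2}\,\mathsf P_{g,m}(x).$$
This proves the formula. The statement about semistable bundles follows from Theorem 3. $\square$

### 7.2 Proof of Theorem 5(2)

Invariance III with $F=E_p$ allows us to twist by $\mathcal O(\pm p)$. So we may assume that $E$ has degree $d$ with $0<d<m$. Pass to the Grassmann bundle of rank $d$ quotients $F$ of $E_p$. Pullback to this bundle is injective on operational Chow groups.

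The bundle $E'=\ker(E\to p_*F)$ has degree $0$. By semistability, on each fiber we have
$$H^0(E'(-p))\subset H^0(E(-p))=0 .$$
Hence $E'$ defines a map to $\mathfrak{Bun}^\circ$.

If $E'$ were trivial on a fiber, the inclusions $E'\subset E\subset E'(p)$ would give $E\cong\mathcal O(p)^{d}\oplus\mathcal O^{m-d}$ there, contradicting semistability. The map therefore misses $\mathfrak Z$. By Invariance III and Theorem 3,
$$\mathsf P_{g,m}(E)=\mathsf P_{g,m}(E')=\mathsf{DR}_{g,m}(E')=0.\qquad\square$$

### 7.3 Fixed determinant

**Corollary 12.** *Let $C\to B$ be a pointed family of nonsingular curves over a nonsingular variety. Let $E$ be a family of semistable bundles of rank $m$, with $\det E\cong\mathcal O(dp)$ on every fiber and $m\nmid d$. Then*
$$(\theta_2\theta_3\cdots\theta_m)^g=0\ \in\ \mathsf{CH}^{(m^2-1)g}(B).$$

*Proof.* Let $L$ be the universal rigidified line bundle over $J\to B$. For the bundle $E\otimes L$, the class $\theta_1^g/g!$ is $m^{2g}$ times the class of the zero section of $J$. Apply Theorems 4 and 5(2) to $E\otimes L$, and push the resulting relation forward to $B$. $\square$

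For $m=2$, Corollary 12 is a version, in Chow and over $\mathcal M_{g,1}$, of the relation $\gamma^g=0$ on the moduli space of odd degree bundles on a fixed curve [Z]. On a fixed curve the relation holds for dimension reasons, an argument which is no longer available when the curve varies.
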